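\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of a bilinear Besov space estimate]
{A short proof of the Besov space estimate for
bilinear pseudo-differential operators of $S_{0,0}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamada, Shida and Tomita proved that bilinear pseudo-differential
operators of $S_{0,0}$-type and of critical order map
$L^2 \times L^2$ into $B^0_{p,1}$ for $1 \le p \le 2$.
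We give a short proof that uses only integration by parts,
Plancherel's theorem and the inequalities of H\"older and Young.
After a localization in space, the Fourier transform of the output
is dominated by one convolution of nonnegative functions,
so the symbol need not be decomposed in frequency.
\end{abstract}

\maketitle

\section{Introduction}
Given $m_1,m_2 \in \R$, we write $\sigma \in BS^{(m_1,m_2)}_{0,0}$
if $\sigma$ is a smooth function on $(\R^n)^3$ and
\[
|\pa^{\alpha}_{x}\pa^{\beta_1}_{\xi_1}\pa^{\beta_2}_{\xi_2}
\sigma(x,\xi_1,\xi_2)|
\le C_{\alpha,\beta_1,\beta_2}(1+|\xi_1|)^{m_1}(1+|\xi_2|)^{m_2}
\]
for every choice of multi-indices.
Replacing the weight on the right by $(1+|\xi_1|+|\xi_2|)^m$
gives the bilinear H\"ormander class $BS^m_{0,0}$.
A symbol of either kind acts on Schwartz functions $f_1,f_2$ through
\[
T_{\sigma}(f_1,f_2)(x)
=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}e^{ix\cdot(\xi_1+\xi_2)}
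\sigma(x,\xi_1,\xi_2)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)
\, d\xi_1d\xi_2 .
\]
As usual, boundedness of $T_\sigma$ on $L^2 \times L^2$ means
the norm inequality for Schwartz functions;
the operator then extends by density.

Linear operators with symbols in $S^0_{0,0}$ are bounded on $L^2$
by the theorem of Calder\'on-Vaillancourt \cite{CV},
but B\'enyi-Torres \cite{BT} found symbols in $BS^0_{0,0}$
whose operators do not map $L^2 \times L^2$ into $L^1$.
Boundedness is restored for $m<-n/2$
(Michalowski-Rule-Staubach \cite{MRS}) and for $m=-n/2$,
which is the critical order (Miyachi-Tomita \cite{MT}).
Kato-Miyachi-Tomita \cite{KMT} treated the larger classes
\begin{equation}\label{classes}
BS^{(m_1,m_2)}_{0,0} \supset BS^{-n/2}_{0,0},
\qquad m_1,m_2<0, \quad m_1+m_2=-n/2,
\end{equation}
and replaced $L^1$ by the amalgam space $(L^2,\ell^1)$.
Hamada-Shida-Tomita \cite{HST} then identified the
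possible targets among Besov spaces.

Our purpose is to give a simple proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{HST}}]\label{main1}
Suppose that $m_1,m_2<0$, $m_1+m_2=-n/2$ and $1 \le p \le 2$.
For every $\sigma \in BS^{(m_1,m_2)}_{0,0}$ there is a constant $C$
such that
\[
\|T_\sigma(f_1,f_2)\|_{B^0_{p,1}} \le C\|f_1\|_{L^2}\|f_2\|_{L^2},
\qquad f_1,f_2 \in \Sh(\R^n).
\]
\end{thm}

The proof in \cite{HST} is by duality.
It decomposes the symbol dyadically in three frequency variables,
and again into unit cubes in $\xi_1$ and $\xi_2$.
Kernel bounds and a square function estimate lead to a trilinear
estimate for the pieces, which are then summed in three separate
frequency regimes.
Shida has obtained two extensions that contain Theorem \ref{main1}.
The first \cite{Shida1} follows the same scheme.
The second \cite{Shida2} uses Fourier series expansions of the symbol
and embeddings of Wiener amalgam spaces, again with three regimes.
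Both also treat inputs that are not based on $L^2$,
which we do not consider.

We instead cut off $T_\sigma(f_1,f_2)$ in $x$ and then take absolute
values on the Fourier side.
The $\xi$-derivatives of $\sigma$ put a decaying weight on $f_1$ and
$f_2$, and the $x$-derivatives give a pointwise bound by a convolution
in which $\sigma$ no longer appears (see \eqref{majorant}).
This convolution is estimated by Young's inequality with an exponent
slightly larger than $2$, which handles all frequency interactions
at once. Schwarz's inequality then sums the spatial pieces.

The ingredients have well-known antecedents, and our contribution is
to observe that together they suffice.
Taking the Fourier transform in $x$ of a symbol with compact
$x$-support is a classical step in the linear theory
(see Stein \cite[Chapter VI]{Stein}).
Trading $\xi$-derivatives for the reciprocal of a polynomial is the
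device in Hwang's proof \cite{Hwang} of the Calder\'on-Vaillancourt
theorem.
Local $L^2$ estimates and a reduction to a positive convolution
inequality, in a discrete form, are used for bilinear operators in
\cite{KMT}, following Boulkhemair \cite{Boulkhemair}.
Finally, Lemma \ref{lem-conv} is the Fourier side of the classical
product law $H^{s_1}\cdot H^{s_2} \subset B^0_{2,1}$
for $s_1,s_2>0$, $s_1+s_2=n/2$ (cf.\ \cite[Chapter 2]{BCD}).
None of these results is assumed below.

As a supplement, we also reprove the sharpness of the exponents.
An explicit oscillating symbol replaces the random signs and the
closed graph theorem used in \cite{HST}.

\begin{thm}[{\cite[Theorem 1.2]{HST}}]\label{main2}
For $0<p,q \le \infty$, the conditions $1 \le p \le 2$ and $q \ge 1$
are necessary and sufficient for every $T_\sigma$ with
$\sigma \in BS^{-n/2}_{0,0}$ to be bounded
from $L^2 \times L^2$ to $B^0_{p,q}$.
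\end{thm}

Section \ref{section2} fixes the notation.
Section \ref{section3} contains two lemmas, from which
Theorem \ref{main1} is deduced in Section \ref{section4}.
Theorem \ref{main2} is proved in Section \ref{section5}.

\section{Preliminaries}\label{section2}
We write $A \lesssim B$ for an inequality $A \le CB$ with an
inessential constant $C$, and $A \approx B$ when it holds in both
directions. We put $\la \xi \ra=(1+|\xi|^2)^{1/2}$,
$\F f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and
$m(D)f=\F^{-1}[m\widehat f\,]$.

The sets
\[
A_0=\{|\xi| \le 2\}, \qquad
A_\ell=\{2^{\ell-1} \le |\xi| \le 2^{\ell+1}\}, \quad \ell \ge 1,
\]
cover $\R^n$, and no point lies in more than three of them.
Moreover $|A_\ell| \approx 2^{\ell n}$,
and $\la \xi \ra \approx 2^\ell$ on $A_\ell$.
Take a smooth partition of unity $\{\psi_\ell\}_{\ell \ge 0}$ with
$\supp \psi_\ell \subset A_\ell$ and
$|\pa^\alpha \psi_\ell| \le C_\alpha 2^{-\ell|\alpha|}$.
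The Besov space $B^0_{p,q}$ is defined by the finiteness of
\[
\|f\|_{B^0_{p,q}}
=\Big\| \big\{\|\psi_\ell(D)f\|_{L^p}\big\}_{\ell \ge 0} \Big\|_{\ell^q}.
\]
Different partitions give equivalent quasi-norms (see \cite{Triebel}).

Throughout the paper, $w$ denotes the polynomial
\[
w(x)=(1+|x|^2)^n,
\]
so that $\F[wg]=(1-\Delta)^n\widehat g$.
Since $1/w \in L^2 \cap L^\infty$, H\"older's inequality gives
\begin{equation}\label{weight}
\|h\|_{L^p} \lesssim \|wh\|_{L^2}, \qquad 1 \le p \le 2.
\end{equation}

\section{Basic estimates}\label{section3}
In this section and the next,
$m_1$, $m_2$ and $p$ are as in Theorem \ref{main1}.

\begin{lem}\label{lem-conv}
For nonnegative $F_1,F_2 \in L^2(\R^n)$,
\[
\sum_{\ell \ge 0}
\big\|(\la\cdot\ra^{m_1}F_1)*(\la\cdot\ra^{m_2}F_2)\big\|_{L^2(A_\ell)}
\lesssim \|F_1\|_{L^2}\|F_2\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $\epsilon=\frac12\min\{|m_1|,|m_2|\}$, and define
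$r \in (2,\infty)$ and $s \in (1,2)$ by
\[
1/r=1/2-\epsilon/n, \qquad 1/s=1-\epsilon/n .
\]
Then $1+1/r=1/2+1/s$.
Put $G_{i,k}=\la\cdot\ra^{m_i}F_i\mathbf{1}_{A_k}$ and
$a_{i,k}=\|F_i\|_{L^2(A_k)}$.

If $k_1 \ge k_2$, then $G_{1,k_1}*G_{2,k_2}$ vanishes on $A_\ell$
for $\ell>k_1+3$.
We apply in turn H\"older's inequality on $A_\ell$, Young's inequality,
and H\"older's inequality on $A_{k_2}$:
\begin{align*}
\sum_{\ell \ge 0}\|G_{1,k_1}*G_{2,k_2}\|_{L^2(A_\ell)}
&\lesssim \sum_{\ell=0}^{k_1+3}2^{\ell\epsilon}
\|G_{1,k_1}*G_{2,k_2}\|_{L^r}\\
&\lesssim 2^{k_1\epsilon}\|G_{1,k_1}\|_{L^2}\|G_{2,k_2}\|_{L^s}\\
&\lesssim 2^{k_1(m_1+\epsilon)}\,2^{k_2(m_2+n/2-\epsilon)}
a_{1,k_1}a_{2,k_2}\\
&\le 2^{-\epsilon|k_1-k_2|}a_{1,k_1}a_{2,k_2}.
\end{align*}
The last step uses $m_2+n/2=-m_1$ and $m_1+\epsilon \le -\epsilon$.
Exchanging the two factors gives the same final bound for $k_1<k_2$.
Since $\la\cdot\ra^{m_i}F_i \le \sum_k G_{i,k}$,
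the sum in the lemma is at most a constant times
\[
\sum_{k_1,k_2 \ge 0}2^{-\epsilon|k_1-k_2|}a_{1,k_1}a_{2,k_2}
\lesssim \prod_{i=1}^2\Big(\sum_{k \ge 0}a_{i,k}^2\Big)^{1/2}
\lesssim \|F_1\|_{L^2}\|F_2\|_{L^2},
\]
by Schwarz's inequality for each fixed value of $k_1-k_2$.
\end{proof}

The next lemma is a local form of Theorem \ref{main1}.
For $\sigma \in BS^{(m_1,m_2)}_{0,0}$, set
\[
\|\sigma\|_*=\max_{|\alpha|,|\beta_1|,|\beta_2| \le 2n}\
\sup_{x,\xi_1,\xi_2}\ \la\xi_1\ra^{-m_1}\la\xi_2\ra^{-m_2}
|\pa^{\alpha}_{x}\pa^{\beta_1}_{\xi_1}\pa^{\beta_2}_{\xi_2}
\sigma(x,\xi_1,\xi_2)| .
\]

\begin{lem}\label{lem-local}
Fix $\chi \in C_0^\infty(\R^n)$. Then
\[
\|\chi\, T_\sigma(f_1,f_2)\|_{B^0_{p,1}}
\lesssim \|\sigma\|_*\|f_1/w\|_{L^2}\|f_2/w\|_{L^2},
\]
uniformly in $\sigma \in BS^{(m_1,m_2)}_{0,0}$ and $f_1,f_2 \in \Sh(\R^n)$.
\end{lem}

\begin{proof}
We may assume that $\|\sigma\|_*=1$.
Put $u=\chi\,T_\sigma(f_1,f_2) \in C_0^\infty(\R^n)$ and
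$g_i=f_i/w \in \Sh(\R^n)$.
Substituting $\widehat{f_i}=(1-\Delta)^n\widehat{g_i}$ and integrating
by parts in $\xi_1$ and $\xi_2$, we get $u=T_\tau(g_1,g_2)$, where
\[
\tau=\chi(x)e^{-ix\cdot(\xi_1+\xi_2)}
(1-\Delta_{\xi_1})^n(1-\Delta_{\xi_2})^n
\big[e^{ix\cdot(\xi_1+\xi_2)}\sigma\big].
\]
Hence, for $|\gamma| \le 2n$, Fubini's theorem gives
\begin{equation}\label{fourier}
\pa^\gamma\widehat u(\zeta)
=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}
K_\gamma(\zeta-\xi_1-\xi_2,\xi_1,\xi_2)
\widehat{g_1}(\xi_1)\widehat{g_2}(\xi_2)\,d\xi_1d\xi_2
\end{equation}
with
\[
K_\gamma(\eta,\xi_1,\xi_2)
=\int_{\R^n}e^{-ix\cdot\eta}(-ix)^\gamma\tau(x,\xi_1,\xi_2)\,dx .
\]

By Leibniz's rule, $\tau$ is a fixed finite linear combination of terms
$\chi(x)x^\mu\pa_{\xi_1}^{\beta_1}\pa_{\xi_2}^{\beta_2}\sigma$
with $|\beta_1|,|\beta_2| \le 2n$.
Thus $(1-\Delta_x)^n[x^\gamma\tau]$ vanishes for $x \notin \supp\chi$
and is bounded by a constant times $\la\xi_1\ra^{m_1}\la\xi_2\ra^{m_2}$.
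Integration by parts in $x$ therefore yields
\begin{align*}
|K_\gamma(\eta,\xi_1,\xi_2)|
&\lesssim \la\eta\ra^{-2n}\la\xi_1\ra^{m_1}\la\xi_2\ra^{m_2}\\
&\lesssim \la\eta\ra^{-3n/2}\la\xi_1+\eta\ra^{m_1}\la\xi_2\ra^{m_2},
\end{align*}
where the second line follows from
$\la\xi_1+\eta\ra \lesssim \la\xi_1\ra\la\eta\ra$ and $-n/2<m_1<0$.
In \eqref{fourier} we have $\xi_1+\eta=\zeta-\xi_2$.
Integrating first in $\xi_1$, we obtain the pointwise bound
\begin{equation}\label{majorant}
|\pa^\gamma\widehat u|
\lesssim (\la\cdot\ra^{m_1}F_1)*(\la\cdot\ra^{m_2}F_2),
\qquad |\gamma| \le 2n,
\end{equation}
with $F_1=\la\cdot\ra^{-3n/2}*|\widehat{g_1}|$ and $F_2=|\widehat{g_2}|$.
As $\la\cdot\ra^{-3n/2} \in L^1$, we have
$\|F_i\|_{L^2} \lesssim \|g_i\|_{L^2}$ for $i=1,2$.

Finally, the derivatives of $\psi_\ell$ are supported in $A_\ell$ and
bounded uniformly in $\ell$. So \eqref{weight} and Plancherel's theorem
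give
\[
\|\psi_\ell(D)u\|_{L^p}
\lesssim \|(1-\Delta)^n[\psi_\ell\widehat u\,]\|_{L^2}
\lesssim \sum_{|\gamma| \le 2n}\|\pa^\gamma\widehat u\|_{L^2(A_\ell)} .
\]
Summing over $\ell$ by \eqref{majorant} and Lemma \ref{lem-conv},
we conclude that
$\|u\|_{B^0_{p,1}} \lesssim \|g_1\|_{L^2}\|g_2\|_{L^2}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{section4}
Choose a nonnegative $\chi \in C_0^\infty(\R^n)$ with
$\sum_{\nu \in \Z^n}\chi(\cdot-\nu)=1$, and put
$u_\nu=\chi(\cdot-\nu)T_\sigma(f_1,f_2)$.
Since $T_\sigma(f_1,f_2)$ is a bounded function and
$\F^{-1}\psi_\ell \in L^1$, dominated convergence shows that
$\psi_\ell(D)T_\sigma(f_1,f_2)=\sum_\nu\psi_\ell(D)u_\nu$ pointwise.
With $\sigma_\nu(x,\xi_1,\xi_2)=\sigma(x+\nu,\xi_1,\xi_2)$, we have
\[
u_\nu(\cdot+\nu)
=\chi\,T_{\sigma_\nu}\big(f_1(\cdot+\nu),f_2(\cdot+\nu)\big),
\qquad \|\sigma_\nu\|_*=\|\sigma\|_* .
\]
The Besov norm is translation invariant.
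Hence the triangle inequality, Lemma \ref{lem-local} and
Schwarz's inequality give
\begin{align*}
\|T_\sigma(f_1,f_2)\|_{B^0_{p,1}}
&\le \sum_{\nu \in \Z^n}\|u_\nu\|_{B^0_{p,1}}
\lesssim \|\sigma\|_*\sum_{\nu \in \Z^n}
\prod_{i=1}^2\|f_i/w(\cdot-\nu)\|_{L^2}\\
&\le \|\sigma\|_*\prod_{i=1}^2
\Big(\int_{\R^n}|f_i(x)|^2\sum_{\nu \in \Z^n}w(x-\nu)^{-2}\,dx\Big)^{1/2}\\
&\lesssim \|\sigma\|_*\|f_1\|_{L^2}\|f_2\|_{L^2},
\end{align*}
because $\sum_\nu w(x-\nu)^{-2}$ is bounded in $x$.
This proves Theorem \ref{main1}. \qed

\begin{rem}
Apart from \eqref{weight}, we used the $L^p$ norm only through the
triangle inequality for series and invariance under integer
translations. The amalgam norm
\[
\|h\|_{(L^2,\ell^1)}=\sum_{\nu \in \Z^n}\|h\|_{L^2(\nu+[-1/2,1/2]^n)}
\]
has these two properties, and
$\|h\|_{(L^2,\ell^1)} \lesssim \|wh\|_{L^2}$ by Schwarz's inequality.
The same proof therefore gives
\[
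\sum_{\ell \ge 0}\|\psi_\ell(D)T_\sigma(f_1,f_2)\|_{(L^2,\ell^1)}
\lesssim \|\sigma\|_*\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
This estimate contains both Theorem \ref{main1} and the
$(L^2,\ell^1)$ bound of \cite{KMT} for the classes \eqref{classes},
whose target spaces are not comparable \cite[Proposition 1.3]{HST}.
\end{rem}

\section{Proof of Theorem \ref{main2}}\label{section5}
Sufficiency is a consequence of Theorem \ref{main1} and \eqref{classes},
since $\ell^1 \subset \ell^q$ for $q \ge 1$.
Conversely, suppose that every $T_\sigma$ with
$\sigma \in BS^{-n/2}_{0,0}$ is bounded from $L^2 \times L^2$
to $B^0_{p,q}$.

We may choose the $\psi_\ell$ nonnegative, with $\psi_0=1$ on
$\{|\xi| \le 9/8\}$ and $\psi_\ell=1$ on
$\{7/8 \le 2^{-\ell}|\xi| \le 9/8\}$ for $\ell \ge 1$.
Fix $\xi_0 \in \R^n$ with $|\xi_0|=1/2$ and a nonzero $v \in \Sh(\R^n)$
with $\supp\widehat v \subset \{|\xi-\xi_0| \le 1/16\}$.
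The functions $v_k=2^{kn/2}v(2^k\cdot)$, $k \in \Z$,
are orthogonal and have the same $L^2$ norm, and
\begin{equation}\label{scaling}
\|v_k^2\|_{L^r} \approx 2^{kn(1-1/r)}, \qquad 0<r \le \infty.
\end{equation}
On the support of $\F[v_k^2]$, the function $\psi_{\max\{k,0\}}$
equals $1$ and the other $\psi_\ell$ vanish.
In particular, $\|v_k^2\|_{B^0_{p,q}}=\|v_k^2\|_{L^p}$.

\medskip
\noindent
{\it The restriction on $p$}.
Here we argue by dilation, as in \cite{HST}.
If $\sigma(\xi_1,\xi_2) \in C_0^\infty$ equals $1$ near the origin,
then $T_\sigma(v_k,v_k)=v_k^2$ for all sufficiently negative $k$.
Letting $k \to -\infty$ in \eqref{scaling}, we get $p \ge 1$.

Next take $\varphi \in C_0^\infty$ supported in
$\{|\xi-\xi_0| \le 1/8\}$ and equal to $1$ on $\supp\widehat v$.
For $t=0,1$, put
\[
\sigma^t(\xi_1,\xi_2)=\sum_{k \ge 1}2^{-kn/2}
e^{it2^{-k}|\xi_1+\xi_2|^2}\varphi(2^{-k}\xi_1)\varphi(2^{-k}\xi_2).
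\]
The functions $\varphi(2^{-k}\cdot)$ have disjoint supports.
On the support of the $k$-th term we have
$|\xi_1| \approx |\xi_2| \approx 2^k$, so every derivative of positive
order of the phase is bounded there, uniformly in $k$.
Thus $\sigma^t \in BS^{-n/2}_{0,0}$.
Since $T_{\sigma^0}(v_k,v_k)=2^{-kn/2}v_k^2$ for $k \ge 1$,
letting $k \to \infty$ in \eqref{scaling} gives $p \le 2$.

\medskip
\noindent
{\it The restriction on $q$}.
For $f=v_1+\dots+v_N$, we have
\[
T_{\sigma^1}(f,f)=\sum_{k=1}^N h_k,
\qquad h_k=2^{-kn/2}e^{i2^{-k}|D|^2}(v_k^2).
\]
By Plancherel's theorem and \eqref{scaling}, $\|h_k\|_{L^2} \approx 1$.
The convolution kernel of the Schr\"odinger propagator
$e^{i2^{-k}|D|^2}$ has constant modulus $(4\pi)^{-n/2}2^{kn/2}$, so
$\|h_k\|_{L^\infty} \lesssim \|v_k^2\|_{L^1} \approx 1$.
As $p \le 2$, the inequality
$\|h_k\|_{L^2}^2 \le \|h_k\|_{L^\infty}^{2-p}\|h_k\|_{L^p}^p$
shows that $\|h_k\|_{L^p} \gtrsim 1$.
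Since $\psi_k(D)T_{\sigma^1}(f,f)=h_k$ for $1 \le k \le N$,
\[
N^{1/q} \lesssim \|T_{\sigma^1}(f,f)\|_{B^0_{p,q}}
\lesssim \|f\|_{L^2}^2 \approx N .
\]
Letting $N \to \infty$, we obtain $q \ge 1$. \qed

\end{document}
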